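\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Draw}{\textsc{Draw}}
\newcommand{\Glue}{\textsc{Glue}}
\newcommand{\Peel}{\textsc{Peel}}

\title{Sampling Connected Subgraphs in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-graphlet of an $n$-vertex graph is a set of $k$ vertices that induces a connected subgraph. The known algorithms for sampling $k$-graphlets from arbitrary graphs, whether based on random walks, color coding or degree orderings, pay a factor $k^{O(k)}$ per sample. We bring this factor down to $2^{O(k)}$, with a preprocessing time independent of the number of edges. We give: (i) an inequality showing that rooted graphlet counts, suitably normalized, are monotone in $k$ up to an absolute constant; (ii) an algorithm that preprocesses any graph in time $2^{O(k)}n\log n$ and space $O(n)$ and, with high probability over the preprocessing, then returns independent and exactly uniform $k$-graphlets in expected time $2^{O(k)}$ each; and (iii) a one-pass streaming algorithm that estimates the graphlet distribution in space $2^{O(k)}n\polylog n$, where previous algorithms needed a logarithmic number of passes or space $n^{1+\Omega(1)}$.
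\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. A \emph{$k$-graphlet} is a set $S$ of $k$ vertices such that $G[S]$ is connected. The frequencies of the isomorphism types of the $k$-graphlets are a standard summary of a network, and the standard way to estimate them is to draw graphlets at random. A sampler is \emph{uniform} if it gives all $k$-graphlets the same probability, and \emph{$\epsilon$-uniform} if it is within total variation distance $\epsilon$ of doing so.

For fixed $k$, Bressan~\cite{Bressan} showed how to sample uniformly in time $O(\log\Delta)$ after a linear-time preprocessing, and $\epsilon$-uniformly in time $\poly(1/\epsilon)$ after a preprocessing that grows only as $n\log n$. The dependence on $k$ is much less understood. It cannot be polynomial unless $\mathrm{RP}=\mathrm{NP}$~\cite{RS}. On the other hand, both of Bressan's algorithms pay $k^{O(k)}$ per sample, as do color coding~\cite{BCKLP} and the bounds for random walks~\cite{Bressan}. In contrast, paths and trees on $k$ vertices have long been known to be detectable and approximately countable in time $2^{O(k)}\poly(n)$~\cite{AYZ,Alon08}.

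The extra factor has a concrete source. What is easy to generate is a random \emph{tree}, and a graphlet has anywhere from $1$ to $k^{k-2}$ spanning trees. Correcting this bias by rejection costs $k^{\Theta(k)}$ trials in the worst case. Degrees do not reveal the bias: for $d\gg k$, a vertex of a $d$-regular graph lies in roughly $(ed/k)^{k-1}$ graphlets if the graph is a clique, and in roughly $(ed)^{k-1}$ if it has large girth.

This leaves three questions. Is there a local quantity that predicts graphlet counts within a factor $2^{O(k)}$? Can one sample in time $2^{O(k)}$ while keeping the preprocessing near-linear, or even sublinear? And, since the preprocessing of~\cite{Bressan} is sequential and has been ported to data streams only at the cost of many passes or superlinear memory~\cite{BBCKS,BCKS}, can it be done from a small summary of $G$ collected in one pass? We answer all three affirmatively.

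\section{Results}
We write $N_k$ for the number of $k$-graphlets of $G$, and $N_H$ for the number of those that induce a copy of $H$. We assume $k\ge3$ and $N_k>0$ throughout.

\subsection{Effective degrees}
Let $a_j(v)$ be the number of graphlets formed by $v$ and $j$ further vertices. At the center of a star of large degree $d$ this number is about $d^j/j!$. We therefore define the \emph{effective degree of $v$ of order $j$} as
\[
d^{(j)}_v=\big(j!\,a_j(v)\big)^{1/j}.
\]
Thus $d_v^{(1)}$ is the degree $d_v$. As $j$ grows, the effective degree can increase by a factor $\Theta(j)$ even in a regular graph. Our first result is that it can never decrease by more than a constant factor.

\begin{theorem}\label{thm:mono}
For every graph, every vertex $v$ and all $1\le i\le j$ with $a_j(v)>0$,
\[
d_v^{(i)}\le 4e\cdot d_v^{(j)}.
\]
\end{theorem}

The clique on $j+1$ vertices, with $i=1$ and $j\to\infty$, shows that the constant cannot be smaller than $e$. The theorem lets an algorithm turn an obstacle into a certificate: if there are too many small graphlets around $v$ to explore, then $v$ lies in enough $k$-graphlets to justify sampling it more often.

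\subsection{Uniform graphlet sampling in single-exponential time}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a two-phase algorithm that, given query access to any graph $G$, an integer $k$ and $\delta\in(0,1)$, behaves as follows.
\begin{enumerate}
\item The preprocessing takes time $2^{O(k)}n\log\frac n\delta$ and space $O(n)$, and succeeds with probability at least $1-\delta$.
\item After a successful preprocessing, the algorithm returns any number of independent, exactly uniform $k$-graphlets, in expected time $2^{O(k)}$ each.
\end{enumerate}
\end{theorem}

The time per sample does not depend on $G$. The whole algorithm is polynomial for $k=O(\log n)$, and for $k=o(\log n)$ it has preprocessing time $n^{1+o(1)}$ and sampling time $n^{o(1)}$, however dense $G$ is. Table~\ref{tab} compares it with previous samplers. There are two costs relative to the uniform sampler of~\cite{Bressan}: our preprocessing is exponential in $k$, and it can fail, undetected, with probability $\delta$.

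We keep from~\cite{Bressan} the idea of peeling $G$ and assigning each graphlet to its first peeled vertex, but we peel by effective degrees. Then, instead of growing a graphlet one vertex at a time, we glue two recursively sampled parts of comparable size. A gluing on $j$ vertices loses a factor $2^{O(j)}$ in probability. Multiplied over the whole recursion tree, these losses would give $k^{O(k)}$ again. We avoid this by cancelling each loss exactly, as soon as it occurs, with a Bernoulli factory. The costs then multiply only along one branch of the recursion, where the sizes decrease geometrically.

The same algorithm counts graphlets.

\begin{theorem}\label{thm:count}
After a successful preprocessing, for any $\epsilon,\delta\in(0,1)$ one can compute in expected time $2^{O(k)}\epsilon^{-2}\log\frac2\delta$ estimates of $N_k$ and of every $N_H$ that, with probability at least $1-\delta$, all have additive error at most $\epsilon N_k$.
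\end{theorem}

Here and below, only the nonzero estimates are listed. We also note that the degrees alone cannot support such a sampler. Even on regular graphs, a sampling time $k^{o(k)}$ requires a preprocessing that is linear in $n$ up to a factor $k^2$.

\begin{theorem}\label{thm:lb}
For every odd $k\ge5$ there is $n=k^{\Theta(k)}$ such that returning one $\frac14$-uniform $k$-graphlet of a $(k-1)$-regular $n$-vertex graph takes $\Omega(n/k^2)$ expected queries in the worst case.
\end{theorem}
\begin{proof}
Let $h=(k-1)/2$. Obtain $F$ from a $k$-cycle by replacing each vertex with $h$ independent copies. Let $G$ be the disjoint union of $F$ and $h^k$ cliques of size $k$, with the vertex names permuted at random. Since $F$ has at least $h^k$ graphlets, the output lies in $F$ with probability at least $\frac14$. Regard one vertex of the output as a last vertex named by the algorithm, and reveal a whole clique whenever one of its vertices is named. While at most half of the cliques are revealed and $F$ is unseen, a named vertex lies in $F$ with probability at most $2h^{1-k}$. So the first $h^{k-1}/16$ named vertices hit $F$ with probability at most $\frac18$. With probability at least $\frac18$ the algorithm therefore names more than $h^{k-1}/16=\Omega(n/k^2)$ vertices, and each query names at most two.
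\end{proof}

\begin{table}[h]
\centering\small
\caption{Two-phase samplers for arbitrary graphs. In the last two rows the guarantee holds with high probability over the preprocessing.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}\toprule
& preprocessing time & time per sample & output\\\midrule
\cite{BCKLP,Bressan} & $2^{O(k)}(n+m)\log\frac1\epsilon+k^{O(k)}\poly(\frac1\epsilon)$ & $k^{O(k)}\log^2\frac1\epsilon$ & $\epsilon$-uniform\\
\cite{Bressan} & $O(nk^2\log k+m)$ & $k^{O(k)}\log\Delta$ & uniform\\
\cite{Bressan} & $O(\epsilon^{-2/(k-1)}k^6n\log n)$ & $k^{O(k)}\poly(\frac1\epsilon)$ & $\epsilon$-uniform\\
Theorem~\ref{thm:main} & $2^{O(k)}n\log n$ & $2^{O(k)}$ & uniform\\\bottomrule
\end{tabular}
\end{table}

\subsection{Graphlets in one pass}
A \emph{rank sketch of width $T$} gives every vertex an independent random rank, and lists for every vertex its $T$ neighbors of lowest rank (all of them, if it has fewer). A few such sketches can replace the graph altogether.

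\begin{theorem}\label{thm:sketch}
Let $\epsilon\in(0,1)$. Given $2^{O(k)}\epsilon^{-2}\log^2\frac n\epsilon$ independent rank sketches of width $O(k+\log\frac n\epsilon)$, and no other access to $G$, one can
\begin{enumerate}
\item estimate, with high probability, $N_k$ and every $N_H$ within an additive error $\epsilon N_k$, and
\item return an $\epsilon$-uniform $k$-graphlet,
\end{enumerate}
in time $2^{O(k)}n\poly(\frac1\epsilon,\log n)$ and space $2^{O(k)}\epsilon^{-2}n\polylog\frac n\epsilon$.
\end{theorem}

\begin{corollary}\label{cor:stream}
Both tasks can be performed with one pass over a stream of edge insertions and deletions, in space $2^{O(k)}\epsilon^{-2}n\polylog\frac n\epsilon$.
\end{corollary}

For fixed $k$ and $\epsilon$, the graphlet distribution was known to be approximable with $O(\log n)$ passes and space $\tilde O(n)$~\cite{BBCKS}, or with $O(1/c)$ passes and space $\tilde O(n^{1+c})$~\cite{BCKS}. Since $p$ passes require $\Omega(n/p)$ bits~\cite{BBCKS}, Corollary~\ref{cor:stream} is then optimal in the number of passes and, up to logarithmic factors, in space.

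A \emph{$k$-hypergraphlet} of a hypergraph is a $k$-graphlet of its Gaifman graph, in which two vertices are adjacent when they share a hyperedge. This graph can be quadratically larger than the input, and color coding faces a conditional quadratic lower bound on general hypergraphs~\cite{BCF}. That barrier does not apply to the counting problem itself.

\begin{corollary}\label{cor:hyper}
In any hypergraph of size $s=n+\sum_e|e|$, one can estimate the number of $k$-hypergraphlets within a factor $1\pm\epsilon$ with high probability, and return an $\epsilon$-uniform one, in time $2^{O(k)}s\poly(\frac1\epsilon,\log s)$.
\end{corollary}

\section{Related work}
The closest work is~\cite{Bressan}, which also surveys the earlier samplers. Our dominating labelings play the role of its degree-dominating orders, and our buckets are defined in the same way. Jerrum and Meeks~\cite{JM} proved that computing $N_k$ exactly is $\#\mathrm{W}[1]$-hard, and gave an approximation scheme that ranges over all labelled trees on $k$ vertices. The general reduction from approximate counting to decision of~\cite{DLM} also has an overhead that is superexponential in $k$. Single-exponential algorithms such as~\cite{Alon08,PSZX} count copies of trees, and so count a graphlet once for each of its spanning trees.

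There is another route to a single-exponential bound for approximate counting. The color-coding recurrence for connected colorful sets is a decomposable circuit of size $2^{O(k)}(n+m)$, so one can apply the recent approximation scheme of Meel and de Colnet~\cite{MdC} to it. This takes time and space $2^{O(k)}\poly(n)$, with a polynomial of high degree. It does not give near-linear time, linear space, or a cost per sample independent of $G$.

Several of our tools come from elsewhere. Theorem~\ref{thm:mono} is proved by gluing conditionally independent copies of a random structure, as in entropy proofs of homomorphism inequalities~\cite{KR}. Sampling two halves and rejecting bad pairs is known as dimerization in the study of self-avoiding walks~\cite{Alex}. Bernoulli factories go back to~\cite{KO}, and we use the one of Huber~\cite{Huber}. Rank sketches are the bottom-$T$ sketches of~\cite{CK}, applied to neighborhoods. Randomly pruned enumeration and vertex percolation have been applied to graphlets in~\cite{Wernicke} and~\cite{BCP} respectively; the latter samples graphlets of random size in bounded-degree graphs.

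\section{Preliminaries and notation}
Vertices are named by the integers $1,\dots,n$. As in~\cite{Bressan}, we can ask in constant time for the degree of a vertex, for its $t$-th neighbor, and whether two vertices are adjacent. Arithmetic operations and uniform random draws have unit cost, and space is measured in words. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$. Logarithms are in base $2$.

We set $\ell=k-1$. For $v\in U\subseteq V$, let $\cA_j(v|U)$ be the family of $(j+1)$-graphlets $S$ with $v\in S\subseteq U$, and let $a_j(v|U)$ be its size. We omit $U$ when $U=V$. Note that $a_0(v|U)=1$ and $\sum_v a_\ell(v)=kN_k$.

Our algorithms first discard the components with fewer than $k$ vertices, by a truncated search from each vertex, in total time $n\poly(k)$. From then on, $a_\ell(v)\ge1$ for all $v$.

\begin{lemma}\label{lem:split}
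Let $j\ge2$ and $S\in\cA_j(v)$. There are an integer $i\in[j/3,2j/3]$, a graphlet $A\in\cA_{j-i}(v)$, a vertex $w\in A$ and a graphlet $B\in\cA_i(w)$ with $A\cup B=S$. They can be computed deterministically from $(S,v)$ in time $O(j^2)$ and space $O(j)$.
\end{lemma}
\begin{proof}
Take a spanning tree of $G[S]$ rooted at $v$, and let $w$ be a deepest vertex with at least $j/3$ proper descendants. The subtree of each child of $w$ has at most $\lceil j/3\rceil\le2j/3$ vertices. If one of these subtrees has at least $j/3$ vertices, select it. Otherwise, select subtrees one by one until their total size reaches $j/3$. In both cases the set $Q$ of selected vertices has size $i\in[j/3,2j/3]$. Put $A=S\setminus Q$ and $B=Q\cup\{w\}$. All ties are broken by vertex names.
\end{proof}

We call this triple $(A,w,B)$ \emph{the split} of $(S,v)$. Since $i\ge1$, we have $|A|\le j$. We also need the following result, which is the case $\epsilon=\frac12$ of Huber's bound $9.5\,C/\epsilon$.

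\begin{lemma}[Linear Bernoulli factory~\cite{Huber}]\label{lem:factory}
There is an algorithm that, given $C>1$ and independent flips of a coin of unknown bias $p$ with $Cp\le\frac12$, returns $1$ with probability exactly $Cp$, and $0$ otherwise. It uses at most $19C$ flips and $O(C)$ further operations in expectation, and $O(1)$ space.
\end{lemma}

\section{Effective degrees are almost monotone}
This section proves Theorem~\ref{thm:mono}. If $i$ divides $j$, the union of $j/i$ members of $\cA_i(v)$ lies inside a member of $\cA_j(v)$, and the theorem follows by counting. The difficulty is the remainder of the division. It may be a constant fraction of $j$, and filling it with neighbors of a high-degree vertex would lose a factor $j^{\Theta(j)}$. We fill it instead by resampling a segment of a random graphlet.

The \emph{canonical sequence} of a graphlet $S\ni v$ starts with $v$ and repeatedly appends the smallest unlisted vertex of $S$ that is adjacent to a listed one. A canonical sequence is determined by its vertex set. Moreover, each of its prefixes is again a canonical sequence: every vertex of the prefix was the smallest candidate in $S$, and so also the smallest candidate within the prefix.

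\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Since $a_j(v)>0$, every graphlet that contains $v$ and has at most $j+1$ vertices extends to a member of $\cA_j(v)$. Also $a_i(v)>0$. Let $X=(X_0,\dots,X_i)$ be the canonical sequence of a uniform member of $\cA_i(v)$, so $X_0=v$. Write $\mathbb H$ for entropy, and let
\[
h_t=\mathbb H(X_t\mid X_0,\dots,X_{t-1}),\qquad h=\sum_{t=1}^i h_t=\log a_i(v).
\]
Write $j=ri+\rho$ with $r\ge1$ and $0\le\rho<i$. Arrange $1,\dots,i$ in a cycle. Every index belongs to exactly $\rho$ of the $i$ cyclic intervals of length $\rho$, so one of these intervals, $I$, satisfies $\sum_{t\in I}h_t\ge\rho h/i$. It is a disjoint union of at most two ordinary intervals.

Let $X^1,\dots,X^r$ be independent copies of $X$. For each of the ordinary intervals $[s,t]$ that make up $I$, build a sequence $Y=(Y_0,\dots,Y_t)$ as follows. Copy the entries $0,\dots,s-1$ from $X^1$. Then, with fresh randomness, draw the entries $s,\dots,t$ from the law of $(X_s,\dots,X_t)$ conditioned on that prefix. The sequence $Y$ has the law of $(X_0,\dots,X_t)$, so it is canonical. Its entropy, given all the sequences drawn before it, is $h_s+\dots+h_t$. Hence the tuple $W$ of all these sequences satisfies
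\begin{equation}\label{eq:entropy}
\mathbb H(W)=rh+\sum_{t\in I}h_t\ \ge\ \frac ji\,h .
\end{equation}

Next we bound the number of values of $W$. The vertices that occur in $W$ form a connected set, consisting of $v$ and at most $ri+\rho=j$ others. They therefore lie in some $S\in\cA_j(v)$. Given $S$, each of $X^1,\dots,X^r$ is determined by an $i$-element subset of $S\setminus\{v\}$, and each of the at most two remaining sequences by some subset of $S\setminus\{v\}$. So $W$ takes at most $a_j(v)\binom ji^r4^j$ values. By~\eqref{eq:entropy}, and since $r\le j/i$ and $1\le\binom ji\le j^i/i!$,
\[
a_i(v)^{j/i}\le a_j(v)\left(\frac{j^i}{i!}\right)^{j/i}4^j .
\]
Rearranging and using $j^j\le e^jj!$, we obtain
\[
\big(d_v^{(i)}\big)^j\le(4j)^ja_j(v)\le(4e)^j\,j!\,a_j(v)=\big(4e\,d_v^{(j)}\big)^j.\qedhere
\]
\end{proof}

\section{Uniform graphlet sampling}
We first show how to sample inside a vertex set in which the effective degrees have a known upper bound. The preprocessing then covers $G$ with nested sets of this kind, and Theorem~\ref{thm:mono} shows that the resulting bounds are not wasteful.

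\subsection{A special case: bounded effective degrees}

\begin{definition}
Let $D,j\ge1$ be integers. A set $U\subseteq V$ is \emph{$(D,j)$-bounded} if every $u\in U$ satisfies $d_u\le4D$ and $a_i(u|U)\le4D^i/i!$ for all $i\le j$.
\end{definition}

Subsets of a $(D,j)$-bounded set are $(D,j)$-bounded. Fix $U$ and $D$, suppose that membership in $U$ can be checked in constant time, and define
\[
\pi_j=\frac{j!}{8D^j},\qquad C_j=8j2^j .
\]
The routine \Draw\ of Algorithm~\ref{alg:draw} is designed to return each member of $\cA_j(v|U)$ with probability $\pi_j$, and to fail otherwise. It is essential that $\pi_j$ does not depend on $v$. This lets \Glue\ attach a second part at a random vertex $w$ without knowing how many graphlets contain $w$.

\begin{algorithm}[h]
\caption{Sampling inside a bounded set $U$}\label{alg:draw}
\begin{algorithmic}[1]
\Function{Draw}{$v,j$}
\If{$j=1$}
\State pick $t$ uniformly from $\{1,\dots,8D\}$
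\State \Return $\{v,u\}$ if the $t$-th neighbor $u$ of $v$ exists and lies in $U$; otherwise fail
\EndIf
\State run the factory with $C=C_j$ on the coin ``\Glue$(v,j)$ does not fail''; fail if it returns $0$
\State make fresh calls to \Glue$(v,j)$ until one does not fail, and \Return its output
\EndFunction
\Statex
\Function{Glue}{$v,j$}\Comment{fails if a call to \Draw\ fails}
\State pick $i\sim\mathrm{Binomial}(j,\frac12)$; fail unless $j/3\le i\le2j/3$
\State $A\gets\Draw(v,j-i)$
\State pick $t$ uniformly from $\{1,\dots,j\}$; fail if $t>|A|$
\State $w\gets$ the $t$-th smallest vertex of $A$
\State $B\gets\Draw(w,i)$
\State \Return $A\cup B$ if $|A\cup B|=j+1$ and $(A,w,B)$ is the split of $(A\cup B,v)$; otherwise fail
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:draw}
Let $v\in U$.
\begin{enumerate}
\item If $j\ge2$ and $U$ is $(D,j-1)$-bounded, then \Glue$(v,j)$ returns each member of $\cA_j(v|U)$ with probability exactly $\pi_j/C_j$, and otherwise fails.
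\item If $U$ is $(D,j)$-bounded, then \Draw$(v,j)$ returns each member of $\cA_j(v|U)$ with probability exactly $\pi_j$, and otherwise fails.
\end{enumerate}
In both cases the expected time is $2^{3j+O(\log^2(j+1))}$ and the space is $O(j)$.
\end{lemma}
\begin{proof}
\emph{Probabilities.} We use induction on $j$. For $j=1$, claim (2) holds because $d_v\le8D$.

Let $j\ge2$. Every output of \Glue\ belongs to $\cA_j(v|U)$. Fix $S\in\cA_j(v|U)$, let $(A,w,B)$ be the split of $(S,v)$, and let $i=|B|-1$. The routine returns $S$ if and only if it picks exactly these $i$, $A$, $w$ and $B$. Both $i$ and $j-i$ lie between $1$ and $j-1$, so by induction this has probability
\[
\binom ji2^{-j}\cdot\frac{(j-i)!}{8D^{j-i}}\cdot\frac1j\cdot\frac{i!}{8D^i}
=\frac{j!}{64\,j\,2^jD^j}=\frac{\pi_j}{C_j}.
\]
This proves (1). In particular, the coin used by \Draw\ has bias $p=a_j(v|U)\pi_j/C_j$. If $U$ is $(D,j)$-bounded then $C_jp\le\frac12$, so by Lemma~\ref{lem:factory} the factory returns $1$ with probability $a_j(v|U)\pi_j$. In that case the fresh calls return a uniform member of $\cA_j(v|U)$. This proves (2).

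\emph{Cost.} The factory calls \Glue\ at most $19C_j$ times in expectation. The last line of \Draw\ is reached with probability $C_jp$, and then makes $1/p$ calls in expectation; if $p=0$ it is never reached. So there are at most $20C_j$ calls in expectation. Whether a call is made does not depend on the randomness of that call, so the expected total cost is the expected number of calls times the expected cost of one. Let $\tau_j$ be the worst expected time of \Draw\ over all orders up to $j$. Then \Glue\ takes expected time at most $2\tau_{\lfloor2j/3\rfloor}+O(j^2)$, and
\[
\tau_j\le O(j2^j)\cdot\big(\tau_{\lfloor2j/3\rfloor}+j^2\big).
\]
The recurrence has $O(\log j)$ levels, and $\sum_{s\ge0}(2/3)^sj=3j$. This gives the time bound. The same geometric sum bounds the size of the recursion stack.
\end{proof}

\subsection{The preprocessing phase}
For a labeling $L:V\to\{1,2,4,\dots\}$, let $U_D=\{u:L(u)\le D\}$.

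\begin{definition}\label{def:dom}
The labeling $L$ is \emph{dominating} if, for every vertex $v$,
\begin{enumerate}
\item the set $U_{L(v)}$ is $(L(v),\ell)$-bounded, and
\item $L(v)\le8e\,d_v^{(\ell)}$.
\end{enumerate}
\end{definition}

The first property lets us call \Draw. The second one implies
\begin{equation}\label{eq:Z}
Z:=\sum_vL(v)^\ell\le(8e)^\ell\,\ell!\sum_va_\ell(v)=(8e)^\ell\,\ell!\;kN_k .
\end{equation}

Algorithm~\ref{alg:peel} computes $L$ by means of approximate tests. For given $U$ and $D$, the \emph{test of order $j$} at $u\in U$ concerns the quantity $x=d_u$ if $j=1$, and $x=a_j(u|U)$ if $j\ge2$. It answers ``heavy'' or ``light''. It is \emph{correct} if it answers heavy when $x>4D^j/j!$ and light when $x<D^j/j!$; in between, either answer is correct. Let $D_0$ be the smallest power of two that is at least $n$.

\begin{algorithm}[h]
\caption{\Peel$(G)$}\label{alg:peel}
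\begin{algorithmic}[1]
\State $U\gets V$
\For{$D=D_0/2,\,D_0/4,\dots,1$}
\For{$j=1,\dots,\ell$}
\State run the test of order $j$ at every $u\in U$
\State remove all heavy vertices $u$ from $U$, and set $L(u)\gets2D$ for each of them
\EndFor
\EndFor
\State set $L(u)\gets1$ for all $u\in U$, and \Return $L$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
As long as all tests are correct, $U$ is $(D,j)$-bounded at the end of round $(D,j)$. If all tests of the execution are correct, then $L$ is dominating.
\end{lemma}
\begin{proof}
A vertex that survives round $(D,j)$ has $x\le4D^j/j!$, and removing vertices can only decrease the counts. This gives the first claim, by induction on $j$.

For $D<D_0$, the set $U_D$ equals $U$ at the end of round $(D,\ell)$, so it is $(D,\ell)$-bounded. The set $U_{D_0}=V$ is $(D_0,\ell)$-bounded because $a_j(u)\le\binom nj\le D_0^j/j!$. This is the first property of Definition~\ref{def:dom}.

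If $u$ is removed in round $(D,j)$, then $a_j(u)\ge x\ge D^j/j!$, that is, $d_u^{(j)}\ge D$. By Theorem~\ref{thm:mono}, $L(u)=2D\le8e\,d_u^{(\ell)}$. If $u$ is never removed, then $L(u)=1\le d_u^{(\ell)}$. This is the second property.
\end{proof}

The tests are performed by the sampler itself. This is not circular, because \Glue\ at order $j$ needs only the bounds of orders below $j$.

\begin{lemma}\label{lem:pre}
\Peel\ can be implemented in time $2^{O(k)}n\log\frac n\delta$ and space $O(n)$ so that all tests are correct with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
The test of order $1$ answers heavy if and only if $d_u>D$. It is always correct, and leaves only vertices with $d_u\le D$. Now consider a test of order $j\ge2$, and assume that all earlier tests were correct. By Lemma~\ref{lem:peel}, $U$ is $(D,j-1)$-bounded.

\emph{Most tests are unnecessary.} Deleting an edge $\{u,w\}$ from a spanning tree of $S\in\cA_j(u|U)$ leaves a graphlet containing $u$ and a graphlet containing $w$. Hence
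\[
a_j(u|U)\le\sum_{w\in U,\,w\sim u}\ \sum_{i=0}^{j-1}a_{j-1-i}(u|U)\,a_i(w|U)
\le16\,d_u\frac{(2D)^{j-1}}{(j-1)!}=\frac{C_jd_u}{D}\cdot\frac{D^j}{j!}.
\]
So if $D>C_kd_u$ we can answer light at once. The remaining tests at $u$ have $d_u\le D\le C_kd_u$, which holds for $O(k)$ powers of two. There are thus $O(k^2n)$ remaining tests in total, and the rest of \Peel\ takes time $O(kn\log n)$.

\emph{The remaining tests.} Let $p_0=1/(8C_j)$. By Lemma~\ref{lem:draw}, \Glue$(u,j)$ succeeds with probability $p=p_0\cdot x\,j!/D^j$. We must distinguish $p<p_0$ from $p>4p_0$. A \emph{batch} makes $9/p_0$ calls, and votes heavy if at least $18$ of them succeed. By the Chernoff bounds, its vote is wrong with probability at most $e^{-3}$. We stop a batch, with an arbitrary vote, if it runs for more than ten times the bound $2^{O(k)}$ on its expected time. By Markov's inequality, this adds at most $\frac1{10}$ to the error probability. The test returns the majority of $O(\log\frac n\delta)$ batches. Since $k\le n$, a union bound over the possible first incorrect tests completes the proof. Because batches are stopped, the time bound holds in every execution.
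\end{proof}

The preprocessing runs \Peel, and succeeds if $L$ is dominating. It then builds, in time and space $O(n)$, an alias table~\cite{Vose} for drawing a vertex $v$ with probability $L(v)^\ell/Z$ in constant time.

\subsection{The sampling phase}
Order the vertices by decreasing label, breaking ties by name. The \emph{bucket} $\mathcal B(v)$ is the set of $k$-graphlets whose first vertex in this order is $v$. The buckets partition the $k$-graphlets, and $\mathcal B(v)\subseteq\cA_\ell(v|U_{L(v)})$. A \emph{trial} consists of three steps:
\begin{enumerate}
\item draw $v$ with probability $L(v)^\ell/Z$;
\item call \Draw$(v,\ell)$ with $D=L(v)$ and $U=U_D$;
\item if the call returns a graphlet of $\mathcal B(v)$, output it.
\end{enumerate}
To produce a sample, we repeat independent trials until one of them has an output.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claim on the preprocessing follows from Lemmas~\ref{lem:peel} and~\ref{lem:pre}. Suppose that $L$ is dominating. Membership in $U_D$ is checked by reading a label. Let $S$ be any $k$-graphlet, and let $\mathcal B(v)$ be its bucket. By Lemma~\ref{lem:draw}, a trial outputs $S$ with probability
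\begin{equation}\label{eq:beta}
\frac{L(v)^\ell}{Z}\cdot\frac{\ell!}{8L(v)^\ell}=\frac{\ell!}{8Z}=:\beta .
\end{equation}
This does not depend on $S$, so each sample is exactly uniform. Different samples use independent trials. By~\eqref{eq:Z}, a trial has an output with probability
\begin{equation}\label{eq:succ}
\beta N_k\ge\frac1{8k(8e)^\ell}.
\end{equation}
A trial takes expected time $2^{O(k)}$ by Lemma~\ref{lem:draw}, and hence so does a sample.
\end{proof}

Theorem~\ref{thm:count} follows from~\eqref{eq:beta} and~\eqref{eq:succ}; see Appendix~\ref{apx:count}.

\section{Graphlets in one pass}
The routine \Draw\ is adaptive, so it cannot run on a sketch. We keep \Peel, and replace \Draw\ with a listing of the graphlets whose vertices have low rank.

Ranks are uniform in $\{1/D_0,2/D_0,\dots,1\}$, and ties in the lists are broken by name. For a power of two $D\le D_0$, let $p_D=\min\{1,k/D\}$. Call a vertex \emph{$D$-open} if its rank is at most $p_D$; this happens with probability exactly $p_D$. A graphlet $S\in\cA_j(u|U)$ \emph{survives} if all vertices of $S\setminus\{u\}$ are $D$-open.

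\subsection{Counting the survivors}

\begin{lemma}\label{lem:moments}
Let $2\le j\le\ell$, let $U$ be $(D,j-1)$-bounded, and let $u\in U$. For $i\le j$, the number $M_i$ of survivors in $\cA_i(u|U)$ satisfies
\[
\E M_i=a_i(u|U)\,p_D^i\le2^{O(k)},\qquad \E M_i^2\le2^{O(k)}.
\]
\end{lemma}
\begin{proof}
Write $p=p_D$. Let $b_t=p^t\max_{w\in U}a_t(w|U)$, and for real $y\ge0$ let $\mu(y)=\max_{0\le t\le y}b_t$. For $t\le j-1$ we have $b_t\le4k^t/t!\le4e^k$, so $\mu(1)\le\mu(j-1)\le4e^k$.

For $t\ge2$, a member of $\cA_t(w|U)$ is determined by its split. There are at most $t$ choices for the size of the second part, and at most $t$ choices for the vertex where it is attached. Hence $b_t\le t^2\mu(2t/3)^2$, and
\[
\mu(y)\le\max\{\mu(1),\ y^2\mu(2y/3)^2\}.
\]
Since $(2/3)^4\cdot2j\le j-1$, four applications of this inequality give $\mu(2j)\le2^{O(k)}$. This bounds the first moments.

For the second moment, the union of two members $S,S'$ of $\cA_i(u|U)$ belongs to $\cA_t(u|U)$ for some $t\le2i$. Each such union arises from at most $3^t$ ordered pairs. Therefore
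\[
\E M_i^2=\sum_{S,S'}p^{|S\cup S'|-1}\le\sum_{t\le2i}3^tb_t\le2^{O(k)}.\qedhere
\]
\end{proof}

Call a sketch of width $T$ \emph{complete} if, for every power of two $D\le D_0$, every vertex $w$ with $d_w\le4D$ has at most $T$ neighbors that are $D$-open. The expected number of such neighbors is at most $4k$. So for $T\ge24k$, by the Chernoff bound, a sketch is incomplete with probability $O(2^{-T}n\log n)$.

In the setting of Lemma~\ref{lem:moments}, a complete sketch shows every edge inside a survivor: one endpoint is $D$-open, and so appears in the list of the other. Every prefix of the canonical sequence of a survivor also survives. We can therefore list the survivors, each one once, by a depth-first search that appends a $D$-open neighbor in $U$ and checks that the new sequence is canonical. This takes time $\poly(T)\sum_{i\le j}M_i$, whose expectation is $2^{O(k)}\poly(T)$.

\subsection{Proof of Theorem~\ref{thm:sketch}}
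Let $\eta=\epsilon/(8n^c)$, and choose $T=O(k+\log\frac n\epsilon)$ so that all sketches are complete with probability at least $1-\eta$. We analyze an ideal execution that is always given the true sets of survivors. The real execution coincides with it as long as the sketches are complete and the tests are correct. Components with fewer than $k$ vertices are recognized from any one sketch, since a list with fewer than $T$ entries is a whole neighborhood, and $T\ge k$.

\paragraph{Computing the labels.}
We run \Peel, using fresh sketches in each of its $O(k\log n)$ rounds. Thus $U$ is independent of the ranks used to test it.

For a test of order $1$, a sketch votes heavy if the list of $u$ contains at least $2Dp_D$ vertices that are $D$-open. Since $2Dp_D\le T$, this is the event that $u$ has that many $D$-open neighbors. If $p_D=1$, the vote is correct. Otherwise $Dp_D=k\ge3$, and by the Chernoff bounds it is wrong with probability at most $e^{-k/3}\le1/e$.

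For a test of order $j\ge2$, assume that the earlier tests were correct, so that Lemma~\ref{lem:moments} applies. If $p_D=1$, then $M_j=x$ and the test is exact. Otherwise let $\theta=k^j/j!\ge1$. We must distinguish $\E M_j<\theta$ from $\E M_j>4\theta$. By Chebyshev's inequality, the average of $M_j$ over a group of $2^{O(k)}$ sketches is within $1$ of $\E M_j$ with probability at least $\frac9{10}$. The group votes heavy if this average exceeds $2\theta$. We stop a group that takes more than ten times the bound on its expected time, so its vote is wrong with probability at most $\frac15$.

Each test takes the majority of $O(\log\frac n\epsilon)$ votes. Then all tests are correct, and $L$ is dominating, with probability at least $1-\eta$. We now fix such an $L$.

\paragraph{Estimating the counts.}
Take a fresh sketch. Give $S\in\mathcal B(v)$ the weight $\omega(S)=p_{L(v)}^{-\ell}$ if all vertices of $S\setminus\{v\}$ are $L(v)$-open, and the weight $0$ otherwise. Then $\E\,\omega(S)=1$ for every $k$-graphlet $S$. So for any family $\mathcal F$ of $k$-graphlets, its total weight $\omega(\mathcal F)$ is an unbiased estimate of $|\mathcal F|$.

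If $p_{L(v)}=1$, then $\omega(\mathcal F\cap\mathcal B(v))$ is constant. Otherwise, by Lemma~\ref{lem:moments} applied to $U_{L(v)}$, its standard deviation is at most
\[
2^{O(k)}(L(v)/k)^\ell\le2^{O(k)}L(v)^\ell/\ell! .
\]
Standard deviations are subadditive regardless of correlations. Hence, by~\eqref{eq:Z},
\begin{equation}\label{eq:sd}
\sqrt{\operatorname{Var}\omega(\mathcal F)}\le2^{O(k)}Z/\ell!\le2^{O(k)}N_k .
\end{equation}
Let $\bar\omega$ be the average of the weights over a group of $2^{O(k)}\epsilon^{-2}$ sketches. By~\eqref{eq:sd} we can choose the size of the group so that $\bar\omega(\mathcal F)$ has standard deviation at most $\epsilon N_k/4$. It is then within $\epsilon N_k$ of $|\mathcal F|$ with probability at least $\frac{15}{16}$.

We apply this to the family of all $k$-graphlets and to each of the at most $2^{k^2}$ isomorphism types. The type of a survivor is found in time $2^{O(k)}$ by canonical labeling~\cite{BL}. We stop slow groups as before, and take medians over $O(k^2+\log n)$ groups. All estimates are then accurate with high probability. This proves the first claim, and both time and space so far are $2^{O(k)}\epsilon^{-2}n\polylog\frac n\epsilon$.

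\paragraph{Sampling.}
Use one more group, with weights $\bar\omega$ and total weight $\Omega$. Return a graphlet from the distribution $\nu=\bar\omega/\Omega$, by reservoir sampling during the listing. If $\Omega=0$, let $\nu$ be concentrated on any one graphlet. In both cases $\|\nu-\bar\omega/N_k\|_1=|1-\Omega/N_k|$. Since $\E[\bar\omega/N_k]$ is the uniform distribution, the output is at total variation distance at most $\frac12\E|1-\Omega/N_k|\le\epsilon/8$ from uniform.

We stop the listing, and return any graphlet, if it takes more than $4/\epsilon$ times the bound on its expected time. This adds at most $\epsilon/4$ to the distance. Incomplete sketches and incorrect tests add at most $2\eta\le\epsilon/4$. The total is below $\epsilon$, which proves the second claim.\qed

\subsection{Streams and hypergraphs}
\begin{proof}[Proof of Corollary~\ref{cor:stream}]
We draw and store all ranks before the pass. If there are only insertions, each vertex simply keeps its $T$ lowest neighbors seen so far.

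To allow deletions, consider for each vertex $u$ and each $t\le\log D_0$ the set of neighbors of $u$ of rank at most $2^{-t}$. We maintain its size and the first $8T$ power sums of its elements, modulo a prime larger than $n$ and $8T$. These determine the set, efficiently, whenever its final size is at most $8T$~\cite{EG}. If $d_u\le8T$, then $t=0$ gives the whole neighborhood. Otherwise, for some $t$ the expected size lies in $[2T,4T]$, and so the size lies in $[T,8T]$ except with probability $e^{-\Omega(T)}$. In both cases we recover the list of $u$. It remains to apply Theorem~\ref{thm:sketch} with $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Suppose that $w$ is one of the $T$ lowest neighbors of $u$ in the Gaifman graph. Then $w$ is one of the $T+1$ lowest vertices of every hyperedge containing both $u$ and $w$. So we select the $T+1$ lowest vertices of each hyperedge, and at each vertex we merge the selections of its hyperedges. This builds a rank sketch of the Gaifman graph in time $O(sT\log s)$, and Theorem~\ref{thm:sketch} applies.
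\end{proof}

\section{Conclusions}
Once degrees are replaced by effective degrees, graphlets can be sampled and counted in every graph with a single-exponential dependence on $k$ and a near-linear dependence on $n$. We have not optimized the base of the exponential, which our analysis puts at about $64e$ per sample, and we make no claim of practical speed. Three questions remain open. Can the preprocessing be made free of error in time $2^{O(k)}(n+m)$? Can the time per sample be reduced to $2^{o(k)}$, or to $\poly(k)$, after a single-exponential preprocessing? And is $e$ the right constant in Theorem~\ref{thm:mono}?

\appendix
\section{Proof of Theorem~\ref{thm:count}}\label{apx:count}
The value $\beta$ in~\eqref{eq:beta} is known after the preprocessing. Run $R$ independent trials. For a family $\mathcal F$ of $k$-graphlets, a trial outputs a member of $\mathcal F$ with probability $\beta|\mathcal F|$. We estimate $|\mathcal F|$ by the number of such trials divided by $\beta R$. By Hoeffding's inequality, the error exceeds $\epsilon N_k$ with probability at most $2\exp(-2R\epsilon^2\beta^2N_k^2)$. By~\eqref{eq:succ}, $\beta N_k\ge2^{-O(k)}$. So $R=2^{O(k)}\epsilon^{-2}\log\frac2\delta$ trials suffice for a union bound over the family of all $k$-graphlets and the at most $2^{k^2}$ isomorphism types. Each trial takes expected time $2^{O(k)}$, including the computation of a canonical form of its output~\cite{BL}.\qed

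\end{document}
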